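\documentclass[10pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\dn}{\partial_{\boldsymbol{n}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{On the method of reflections without orthogonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The method of reflections is known to converge for every arrangement of the objects when the reflections are given by orthogonal projections. We replace orthogonality by a passivity inequality, which holds for any mixture of Dirichlet, Neumann, Robin and total flux conditions. With a logarithmic relaxation that does not depend on the problem, both the sequential and the parallel form then converge unconditionally. The error after $k$ cycles can be made $O(e^{-\varepsilon_kk})$ for any prescribed sequence $\varepsilon_k\to0$. For mixed Dirichlet--Neumann problems, ordinary under-relaxation suffices. Conversely, we show that every non-real number is an eigenvalue of the parallel iteration for some pair of objects with a common Robin coefficient. It follows that the sequential and averaged parallel forms can diverge for such objects, which answers a question of Laurent, Legendre and Salomon, and that no scheme with universal coefficients converges linearly for all configurations.
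\end{abstract}

\tableofcontents

\section{Introduction}
The method of reflections goes back to the work of Smoluchowski \cite{Smo} on spheres settling in a viscous fluid. It solves a linear boundary value problem posed outside several objects by letting each object respond to the fields emitted by the others, so that only single-object problems are ever solved. The objects may respond one after another, which gives the \emph{sequential} form, or all at once, which gives the \emph{parallel} form of Golusin \cite{Gol}. Convergence is to be expected when the objects are far apart. It is called \emph{unconditional} when it holds whatever their shapes and positions.

Luke \cite{Luke} obtained such a result for the Stokes mobility problem by recognising the sequential form as a product of orthogonal projections. Laurent, Legendre and Salomon \cite{LLS} turned this idea into a general theorem: if the projections attached to the objects are orthogonal, then the sequential form and an averaged parallel form converge unconditionally. Much more is now known in this orthogonal setting. Ciaramella, Gander, Halpern and Salomon \cite{CGHS} identified the two forms with block Gauss--Seidel and Jacobi iterations and introduced relaxed and two-level versions. H\"ofer and Vel\'azquez \cite{HV} and H\"ofer \cite{Hof} treated infinitely many particles, and Park \cite{Park} recently constructed two-level preconditioners with bounds independent of the number of holes. In a related direction, Mityushev (see \cite{Mit}) obtained a modified iteration that converges for all arrangements of plane inclusions made of one material.

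Orthogonality is not available for Robin conditions, nor when Dirichlet and Neumann objects are present together. For the latter problem, convergence is proved in \cite[Section 4.3]{LLS} under a smallness condition in the spirit of Balabane \cite{Bal}, and divergence is observed numerically in \cite[Section 5.2]{LLS}. The last remark of \cite[Section 4]{LLS} asks whether the sequential or the averaged parallel form converges unconditionally when all the objects carry the same Robin condition.

In the present work, we remove the orthogonality assumption. We only require that the boundary conditions do not create energy. Under this hypothesis, the spectrum of the parallel iteration avoids the half-line $[1,+\infty)$. We deduce that both forms converge unconditionally once the geometric weights implicit in ordinary relaxation are replaced by logarithmic ones, and that any rate short of a linear one can be achieved (Theorem \ref{thm:main}). For mixed Dirichlet--Neumann problems, the spectrum lies in a half-plane and ordinary under-relaxation is enough (Theorem \ref{thm:relaxed}).

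We then show that these results are sharp. For two contractible objects with the same Robin coefficient, any non-real number can be an eigenvalue (Theorem \ref{thm:spectrum}). The question of \cite{LLS} therefore has a negative answer, and no choice of the relaxation factor repairs it (Corollary \ref{cor:div}). Moreover, no way of combining the reflections with coefficients fixed in advance converges linearly for all configurations (Theorem \ref{thm:nolinear}).

The passage from spectral information to a convergent scheme rests on a classical idea, the summation of a Neumann series by a conformal change of variable. We refer to Niethammer and Varga \cite{NV} and to \cite{ENV} for its use in iterative methods; the logarithmic map we use also appears in Barvinok's interpolation method \cite[Section 2.2]{Bar}. Our contribution is to locate the spectrum, from both sides, and to draw the consequences for the two forms of the method.

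\smallskip

The paper is organised as follows. Section \ref{sec:model} presents the method and its relaxations on a model problem. Section \ref{sec:general} gives an abstract formulation and locates the spectrum. The convergence theorems are proved in Section \ref{sec:conv} and applied there to the Laplace and Stokes equations. Section \ref{sec:robin} is devoted to the counterexamples.

\section{Presentation of the method on a model problem}\label{sec:model}

\subsection{The Laplace equation with dissipative boundary conditions}
Let $\Omega$ be a smooth bounded domain of $\R^d$ with $d\geq2$, or $\R^d$ itself with $d\geq3$. The objects $O_1,\dots,O_N$ are bounded domains with smooth connected boundaries, whose closures are disjoint and contained in $\Omega$. We set $D_i=\Omega\setminus\overline{O_i}$ and assume that $D=\cap_iD_i$ is connected. The unit normal $\boldsymbol{n}$ points into the objects.

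Let $H$ be the completion of $\mathcal{C}^\infty_c(\Omega)$ for the inner product $(u,v)=\int_\Omega\nabla u\cdot\nabla v$. We denote by $V_i$ the orthogonal complement of the functions vanishing on $\partial O_i$. It consists of the elements of $H$ that are harmonic off $\partial O_i$, and the trace maps it isomorphically onto $H^{1/2}(\partial O_i)$.

A \emph{dissipative} boundary condition on $\partial O_i$ is given by a closed subspace $Z_i$ of $H^{1/2}(\partial O_i)$ and a bounded bilinear form $c_i$ on $H^{1/2}(\partial O_i)$, not necessarily symmetric, with $c_i(\varphi,\varphi)\geq0$ on $Z_i$. In homogeneous form, it reads
\begin{equation}\label{eq:bc}
u_{|\partial O_i}\in Z_i\quad\text{and}\quad\forall\varphi\in Z_i,\ \langle\dn u,\varphi\rangle+c_i(u,\varphi)=0.
\end{equation}
The main examples are the following:
\begin{itemize}
\item the Dirichlet condition, with $Z_i=\{0\}$;
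\item the total flux (or fourth type) condition, with $Z_i$ the constants and $c_i=0$;
\item the Neumann condition, with $Z_i=H^{1/2}(\partial O_i)$ and $c_i=0$;
\item the Robin condition, with $Z_i=H^{1/2}(\partial O_i)$ and $c_i(u,\varphi)=\int_{\partial O_i}\beta_iu\varphi$, where $\beta_i\geq0$ is bounded.
\end{itemize}
The type of condition may also change along the boundary of one object. We write \eqref{eq:bc} as $\mathcal{B}_iu=0$, where $\mathcal{B}_iu$ belongs to $(H^{1/2}(\partial O_i)/Z_i)\times Z_i'$, and we look for the restriction to $D$ of an element of $H$ such that
\begin{equation}\label{eq:bvp}
\Delta u=0\text{ in }D,\qquad\mathcal{B}_iu=g_i,\quad i=1,\dots,N.
\end{equation}
A source term can be removed by subtracting the solution of the problem without objects. By the Lax--Milgram lemma, \eqref{eq:bvp} has a unique solution $u^*$, which we extend harmonically into the objects. For the same reason, $\mathcal{B}_i$ is an isomorphism from $V_i$ onto the space of data.

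Let $b_i\in V_i$ solve $\mathcal{B}_ib_i=g_i$. For $h$ in $\sum_{j\neq i}V_j$, the \emph{reflection} of $h$ by the $i$th object is the element $R_ih$ of $V_i$ such that $\mathcal{B}_i(h+R_ih)=0$. A sum $\sum_iv_i$, with $v_i\in V_i$, solves \eqref{eq:bvp} if and only if
\begin{equation}\label{eq:system}
v_i=b_i+\sum_{j\neq i}R_iv_j,\quad i=1,\dots,N.
\end{equation}

\subsection{The two forms and their relaxations}
Let $\gamma_1,\gamma_2,\dots$ be non-negative weights with sum one. Starting from $v_i^{(0)}=0$, the $k$th cycle computes, for $i=1,\dots,N$,
\begin{equation}\label{eq:scheme}
\hat v_i^{(k)}=b_i+R_i\Big(\sum_{j<i}v_j^{(k')}+\sum_{j>i}v_j^{(k-1)}\Big),\qquad v_i^{(k)}=\sum_{m=1}^k\gamma_m\,\hat v_i^{(k+1-m)}.
\end{equation}
Here $k'=k$ for the sequential form and $k'=k-1$ for the parallel one. The approximate solution is $u^{(k)}=\sum_iv_i^{(k)}$. Whatever the weights, a cycle requires one single-object problem per object. We consider three choices.

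The \emph{plain} forms correspond to $\gamma_1=1$. They are the classical methods, $v_i^{(k)}$ being the sum of the first $k$ reflections on the $i$th object.

The \emph{relaxed} forms correspond to $\gamma_m=\nu(1-\nu)^{m-1}$, that is to
\begin{equation}\label{eq:relaxed}
v_i^{(k)}=(1-\nu)\,v_i^{(k-1)}+\nu\,\hat v_i^{(k)}.
\end{equation}
This formula makes sense for any $\nu>0$, and also with a factor $\nu_k$ depending on the cycle. The averaged parallel form of \cite{LLS} is the case $\nu=1/N$.

The \emph{logarithmic} forms, with parameter $0<\nu\leq1/2$, correspond to
\begin{equation}\label{eq:log}
\gamma_m=\frac{(1-\nu)^m}{m\log(1/\nu)}.
\end{equation}

\section{General formulation}\label{sec:general}

\subsection{Passive reflections}
Let now $H$ be any Hilbert space, $V_1,\dots,V_N$ closed subspaces, $P_i$ the orthogonal projection onto $V_i$, and $\mathcal{V}=V_1\times\dots\times V_N$ the Hilbert product. Real spaces are complexified when needed. The reflections are taken of the form $R_i=K_iP_i$, with $K_i$ a bounded operator on $V_i$. System \eqref{eq:system} then reads $(I-J)v=b$, where
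\[
(Jv)_i=K_iP_i\sum_{j\neq i}v_j.
\]
We make three assumptions.
\begin{itemize}
\item[(H1)] There is a constant $\Lambda$ such that $\norm{v}\leq\Lambda\norm{\sum_iv_i}$ for all $v$ in $\mathcal{V}$.
\item[(H2)] We are given bounded self-adjoint operators $E_i\geq0$ on $V_i$ and a number $\theta<1$ such that $\sum_i(E_iP_iu,P_iu)\leq\theta\norm{u}^2$ for all $u$ in $\sum_iV_i$.
\item[(H3)] Each $K_i$ is passive. A bounded operator $K$ on $V_i$ is called \emph{passive} if
\begin{equation}\label{eq:passive}
\forall y\in V_i,\quad\norm{x}^2-(E_ix,x)\leq\Re(y,x),\quad\text{where }x=y+Ky.
\end{equation}
\end{itemize}
In the applications, $(E_iy,y)$ is the energy of $y$ inside the $i$th object. Note that (H2) gives $0\leq E_i\leq I$, that passivity is preserved by complexification, and that \eqref{eq:passive} can also be written
\begin{equation}\label{eq:passive2}
\Re(Ky,x)\leq(E_ix,x).
\end{equation}

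\begin{remark}
The orthogonal case of \cite{LLS} is $K_i=-I$, for which (H2) and (H3) hold with $E_i=0$. Assumption (H1) says that the sum of the $V_i$ is direct and closed. Closedness is the condition for linear convergence in \cite{LLS}, where convergence without a rate is obtained without it. We shall see that (H1) is automatic for objects with disjoint closures.
\end{remark}

\subsection{Location of the spectrum}
We set $C_0=\Lambda(\Lambda+\sqrt N)/(1-\theta)$. The following estimate is uniform over all passive reflections.

\begin{lemma}\label{lem:apriori}
Assume (H1) and (H2). Let $\mathcal{T}$ be a connected subset of $\C$ containing $0$, such that $\tau K_i$ is passive for all $i$ and all $\tau$ in $\mathcal{T}$. Then $I-\tau J$ is invertible for all $\tau$ in $\mathcal{T}$, and $\norm{(I-\tau J)^{-1}}\leq C_0$.
\end{lemma}
\begin{proof}
Let $v\in\mathcal{V}$, $b=v-\tau Jv$, $u=\sum_jv_j$ and $y_i=P_iu-v_i$. Then $\tau K_iy_i=v_i-b_i$ and $y_i+\tau K_iy_i=P_iu-b_i$, so \eqref{eq:passive2} gives
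\[
\Re(v_i-b_i,P_iu-b_i)\leq(E_i(P_iu-b_i),P_iu-b_i).
\]
Expanding and using $(E_ib_i,b_i)\leq\norm{b_i}^2$, we get
\[
\Re(v_i,u)-(E_iP_iu,P_iu)\leq\Re(v_i+(I-2E_i)P_iu,b_i).
\]
We sum over $i$ and use $\norm{I-2E_i}\leq1$ to find
\[
(1-\theta)\norm{u}^2\leq(\norm{v}+\sqrt N\norm{u})\norm{b}\leq(\Lambda+\sqrt N)\norm{u}\norm{b}.
\]
Hence $\norm{v}\leq C_0\norm{(I-\tau J)v}$. By this uniform bound, the set of $\tau$ in $\mathcal{T}$ for which $I-\tau J$ is invertible is both open and closed in $\mathcal{T}$. It contains $0$, so it is all of $\mathcal{T}$.
\end{proof}

\begin{proposition}\label{prop:ray}
Under (H1)--(H3), one has $\norm{(I-\tau J)^{-1}}\leq C_0$ for all $\tau$ in $[0,1]$. In particular, the spectrum of $J$ does not meet $[1,+\infty)$.
\end{proposition}
\begin{proof}
For fixed $y$, the left-hand side of \eqref{eq:passive} is a convex function of $K$, because $E_i\leq I$, and the right-hand side is affine. The passive operators thus form a convex set. This set contains $0$, because $E_i\geq0$, and it contains $K_i$. Lemma \ref{lem:apriori} therefore applies with $\mathcal{T}=[0,1]$.
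\end{proof}

More can be said under the additional assumption
\begin{itemize}
\item[(H4)] Each $K_i$ is self-adjoint, and its positive part $K_i^+$ is passive.
\end{itemize}
Given (H3), this holds as soon as each $K_i$ is self-adjoint with $K_i\geq0$ or $K_i\leq0$. The sign may depend on $i$.

\begin{proposition}\label{prop:half}
Under (H1)--(H4), the spectrum of $J$ lies in the half-plane $\Re z<1$.
\end{proposition}
\begin{proof}
By \eqref{eq:passive2}, if $I+K$ is invertible, then $K$ is passive if and only if $\Re(K(I+K)^{-1}x,x)\leq(E_ix,x)$ for all $x$. Let $\Re z\geq1$ with $z\neq1$. Since the left-hand side of \eqref{eq:passive} is non-negative, we have $K_i\geq-I$, and $z+K_i$ is invertible. For $t\geq-1$,
\[
\Re\frac{t}{z+t}\leq\frac{t^+}{1+t^+}.
\]
Indeed, the left-hand side is non-positive if $t\leq0$, and $\abs{z+t}\geq1+t$ if $t\geq0$. By the spectral theorem and (H4), the operator $z^{-1}K_i$ is passive. Lemma \ref{lem:apriori} now applies to the closed disc with diameter $[0,1]$, which consists of $0$ and of the numbers $1/z$ with $\Re z\geq1$.
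\end{proof}

\section{Convergence analysis in a Hilbert space setting}\label{sec:conv}
We write $v^*=(I-J)^{-1}b$ and $u^*=\sum_iv_i^*$. By (H1), the errors $\norm{v^{(k)}-v^*}$ and $\norm{u^{(k)}-u^*}$ are equivalent. To treat both forms together, we split $J=L+U$, where $L$ is the strictly lower block triangular part of $J$ for the sequential form and $L=0$ for the parallel one. The first equation in \eqref{eq:scheme} becomes
\[
\hat v^{(k)}=b+Lv^{(k)}+Uv^{(k-1)}.
\]

\subsection{The passive case: theoretical results}

\subsubsection{Logarithmic forms}

\begin{proposition}\label{prop:log}
Assume (H1)--(H3). If $0<\nu\leq1/2$ and $\log(1/\nu)\geq4C_0(\norm{J}+10\norm{L})$, then the logarithmic form with parameter $\nu$, sequential or parallel, satisfies
\[
\forall k\geq0,\quad\norm{v^{(k)}-v^*}\leq\frac{16\,C_0}{\nu}\Big(1+\frac\nu2\Big)^{-k}\norm{b}.
\]
\end{proposition}
\begin{proof}
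Set $\lambda=\log(1/\nu)$ and
\[
\phi(w)=\sum_{m\geq1}\gamma_mw^m=-\frac{\log\xi}{\lambda},\quad\text{where }\xi=1-(1-\nu)w.
\]
For the formal series $Y=\sum_{k\geq1}v^{(k)}w^k$ and $\hat Y=\sum_{k\geq1}\hat v^{(k)}w^k$, the scheme reads $wY=\phi\hat Y$ and $\hat Y=w(1-w)^{-1}b+(L+wU)Y$. The series $F=(1-w)Y$, whose coefficients are the increments $v^{(k)}-v^{(k-1)}$, therefore solves
\begin{equation}\label{eq:F}
T(w)F(w)=\phi(w)\,b,\qquad T(w)=I-\phi(w)J-\frac{(1-w)\phi(w)}{w}\,L.
\end{equation}

Let $\rho=1+\nu/2$. For $\abs{w}\leq\rho$, we have $\Re\xi\geq\nu/2$ and $\abs{\xi}\leq2$. Hence $\phi$ is holomorphic near this disc, and
\[
-\frac{\log2}{\lambda}\leq\Re\phi(w)\leq1+\frac{\log2}{\lambda},\qquad\abs{\Im\phi(w)}\leq\frac{\pi}{2\lambda}.
\]
Thus $\phi(w)$ lies within $2/\lambda$ of some $\tau$ in $[0,1]$, and $\abs{\phi(w)}\leq4$. On the circle $\abs{w}=\rho$, we also have $\abs{1-w}=\abs{\xi-\nu w}\leq4\abs{\xi}$ and $\abs{\xi\log\xi}\leq2\log2+\pi<5$. The maximum principle then gives $\abs{(1-w)\phi(w)/w}\leq20/\lambda$ on the disc. Consequently,
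\[
\norm{T(w)-(I-\tau J)}\leq\frac{2\norm{J}+20\norm{L}}{\lambda}\leq\frac1{2C_0},
\]
and Proposition \ref{prop:ray} shows that $\norm{T(w)^{-1}}\leq2C_0$.

It follows that $F$ is the Taylor series of $\phi\,T^{-1}b$. This function is holomorphic near the disc, is bounded on it by $8C_0\norm{b}$, and equals $v^*$ at $w=1$. Since $v^{(k)}$ is the $k$th partial sum of $F$ at $w=1$, Cauchy's estimates give
\[
\norm{v^{(k)}-v^*}\leq8C_0\norm{b}\sum_{m>k}\rho^{-m},
\]
which is the stated bound.
\end{proof}

The threshold on $\nu$ depends on the configuration, but the constant in the estimate is explicit in $\nu$. We may therefore let $\nu$ tend to zero, and obtain our main convergence result.

\begin{theorem}\label{thm:main}
Let $(\varepsilon_k)$ be any positive sequence tending to zero, and set
\[
\nu_k=\min\big\{\tfrac12,\max\{5\varepsilon_k,k^{-1/2}\}\big\}.
\]
Let $\tilde u^{(k)}$ be the result of $k$ cycles of the logarithmic form, sequential or parallel, with parameter $\nu_k$. Then, for every problem satisfying (H1)--(H3), there is a constant $C$ such that
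\[
\forall b\in\mathcal{V},\ \forall k\geq1,\quad\norm{\tilde u^{(k)}-u^*}\leq C\,e^{-\nu_kk/5}\norm{b}.
\]
In particular, $\tilde u^{(k)}$ converges to $u^*$, and the error is $O(e^{-\varepsilon_kk})$.
\end{theorem}
\begin{proof}
For large $k$, Proposition \ref{prop:log} applies and $\nu_k\geq\max\{5\varepsilon_k,k^{-1/2}\}$. As $\log(1+\nu_k/2)\geq2\nu_k/5$, we get
\[
\nu_k^{-1}(1+\nu_k/2)^{-k}\leq\sqrt k\,e^{-\sqrt k/5}\,e^{-\nu_kk/5}\leq C\,e^{-\nu_kk/5}.
\]
The finitely many remaining values of $k$ are absorbed in the constant.
\end{proof}

\begin{remark}
In the parallel case, there is no need to restart the computation when the parameter changes. By \eqref{eq:F} with $L=0$,
\[
v^{(k)}=\sum_{m=1}^k\alpha_{k,m}J^{m-1}b,
\]
where $\alpha_{k,m}$ is the sum of the Taylor coefficients of $\phi^m$ up to order $k$. This is the probability that a sum of $m$ independent variables with law \eqref{eq:log} does not exceed $k$, so it lies in $[0,1]$ and decreases with $m$. Summing by parts, we see that $\tilde u^{(k)}$ is a convex combination, with universal weights, of the plain parallel iterates $u^{(0)},\dots,u^{(k)}$.
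\end{remark}

\subsubsection{Relaxed forms}

\begin{theorem}\label{thm:relaxed}
Assume (H1)--(H4). There is $\nu_0>0$ such that the relaxed sequential and parallel forms converge linearly for every $\nu$ in $(0,\nu_0]$. Moreover, both forms converge for any positive factors $\nu_k$ such that $\nu_k\to0$ and $\sum_k\nu_k=+\infty$, with an error $O(\exp(-c\sum_{j\leq k}\nu_j))$ for some $c>0$.
\end{theorem}
\begin{proof}
Let $A=I-J$. A cycle with factor $\nu$ applies to the error the operator
\begin{equation}\label{eq:Mnu}
G_\nu=(I-\nu L)^{-1}\big((1-\nu)I+\nu U\big)=I-\nu(I-\nu L)^{-1}A=I-\nu A+O(\nu^2).
\end{equation}
By Proposition \ref{prop:half}, the spectrum of $A$ is a compact subset of the open right half-plane. The Lyapunov operator $Q=\int_0^\infty e^{-sA^*}e^{-sA}\,\mathrm{d}s$ thus defines an equivalent norm $\norm{x}_Q^2=(Qx,x)$ and satisfies $QA+A^*Q=I$. For small $\nu$,
\[
\norm{G_\nu x}_Q^2\leq\norm{x}_Q^2-\nu\norm{x}^2+C\nu^2\norm{x}^2.
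\]
Hence $\norm{G_\nu}_Q\leq1-c\nu$ for $0<\nu\leq\nu_0$, and both assertions follow.
\end{proof}

\subsection{The passive case: practical examples}

\subsubsection{The Laplace equation}

\begin{proposition}\label{prop:laplace}
Problem \eqref{eq:bvp}, with any dissipative boundary conditions, satisfies (H1)--(H3) with $(E_iy,\varphi)=\int_{O_i}\nabla y\cdot\nabla\varphi$. It also satisfies (H4) if each object carries a Dirichlet, Neumann or total flux condition. When $\Omega=\R^d$, balls with constant Robin coefficients may be added to this list.
\end{proposition}
\begin{proof}
For $u$ in $H$, let $\mathcal{E}_iu\in H$ have the same trace as $u$ on $\partial O_i$ and vanish on the other objects. By the trace theorem and the Poincar\'e (or Sobolev) inequality in $D$, it can be chosen such that $\norm{\mathcal{E}_iu}\leq C\norm{\nabla u}_{L^2(D)}$. For $u=\sum_jv_j$ with $v_j\in V_j$, the definition of the $V_j$ gives
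\[
\norm{v_i}^2=(u,\mathcal{E}_iv_i)\leq C\norm{u}\norm{v_i},\qquad\norm{u}^2=\sum_i(u,\mathcal{E}_iu)\leq CN\norm{u}\norm{\nabla u}_{L^2(D)}.
\]
The first inequality is (H1). Next, $P_iu$ and $u$ are harmonic in $O_i$ with the same trace, so they coincide there. Hence $\sum_i(E_iP_iu,P_iu)=\norm{u}^2-\norm{\nabla u}^2_{L^2(D)}$, and the second inequality gives (H2).

Let $W_i$ be the subspace of the elements of $V_i$ whose trace lies in $Z_i$. For $y$ in $V_i$, define $x=y+K_iy$ as the unique solution in $W_i$ of the coercive problem
\begin{equation}\label{eq:Ki}
\forall\varphi\in W_i,\quad((I-E_i)x,\varphi)+c_i(x,\varphi)=(y,\varphi).
\end{equation}
Taking $\varphi=x$ gives (H3). To check that $R_i=K_iP_i$, let $h\in\sum_{j\neq i}V_j$, $y=P_ih$ and $v\in V_i$. Since $h$ is harmonic across $\partial O_i$ and equals $y$ in $O_i$, Green's formula yields, for $\varphi$ in $V_i$,
\[
\langle\dn(h+v),\varphi\rangle=((I-E_i)v,\varphi)-(E_iy,\varphi)=((I-E_i)(y+v),\varphi)-(y,\varphi).
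\]
Thus $\mathcal{B}_i(h+v)=0$ if and only if $x=y+v$ belongs to $W_i$ and solves \eqref{eq:Ki}.

For a Dirichlet or total flux condition, $E_i$ vanishes on $W_i$. Then $I+K_i$ is the orthogonal projection onto $W_i$, so $K_i\leq0$. For a Neumann condition, $I+K_i=(I-E_i)^{-1}$, so $K_i\geq0$. For a ball in $\R^d$ with a constant Robin coefficient, $E_i$ and $K_i$ are both diagonal in spherical harmonics. By \eqref{eq:Ki}, corresponding eigenvalues $e$ and $t$ satisfy $1+t\leq1/(1-e)$. Hence $t^+/(1+t^+)\leq e$, which means that $K_i^+$ is passive.
\end{proof}

Theorem \ref{thm:main} therefore applies to every problem of the form \eqref{eq:bvp}. Theorem \ref{thm:relaxed} applies to the mixed Dirichlet--Neumann problem of \cite[Section 4.3]{LLS}, with no condition on the geometry.

\subsubsection{The Stokes equations}
Let $\Omega$ be bounded, and let $H$ be the space of solenoidal fields in $H^1_0(\Omega)^d$, with inner product $2\int_\Omega e(u):e(v)$, where $e(u)$ is the symmetric gradient. Define $V_i$ as before, let $E_i$ represent the same integral over $O_i$, and replace $\dn u$ by the normal stress. The space $Z_i$ now consists of traces with zero flux. The proof of (H1)--(H3) is unchanged, the liftings $\mathcal{E}_i$ being provided by Korn's inequality and by the local solenoidal extension of traces with zero flux (see \cite{Galdi}). Theorem \ref{thm:main} thus covers any mixture of particles with prescribed velocity ($Z_i=\{0\}$), particles with prescribed force and torque ($Z_i$ the rigid motions), and particles with a Navier slip condition ($Z_i$ the tangential fields, $c_i$ the friction term).

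\section{Robin boundary conditions: cases of divergence}\label{sec:robin}
From now on, the dimension $d\geq2$ and a constant $\beta>0$ are given. By a \emph{Robin pair}, we mean a ball $\Omega$ containing two contractible objects as in Section \ref{sec:model}, both with the boundary operator $\dn+\beta$. The following result shows that Proposition \ref{prop:ray} cannot be improved off the real axis.

\begin{theorem}\label{thm:spectrum}
For every $z$ in $\C\setminus\R$, there is a Robin pair for which $z$ is an eigenvalue of $J$.
\end{theorem}

The objects will be made of nested, almost closed shells. We corrugate some of their faces in order to tune how much they absorb. The effect of oscillating boundaries on a Robin condition is well known (see \cite{DD}), although we need no homogenisation theorem. A single almost closed shell, of C shape, is used in the numerical example of \cite[Section 5.2]{LLS}.

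\subsection{A variational form of the eigenvalue problem}
Let $\tau=1/z$. Let $X=X_1\times X_2$, where $X_i$ is the space of complex-valued functions in $H^1(D_i)$ vanishing on $\partial\Omega$, with the norm
\[
\abs{v}^2=\norm{\nabla v_1}^2_{L^2(D_1)}+\norm{\nabla v_2}^2_{L^2(D_2)}.
\]
Writing $i'=3-i$ and $\Pi_iv=v_i+\tau v_{i'}$, we introduce the symmetric bilinear forms
\begin{align*}
\mathfrak{a}(v,\varphi)&=\sum_{i=1}^2\Big(\int_D\nabla\Pi_iv\cdot\nabla\varphi_i+(1-\tau^2)\int_{O_{i'}}\nabla v_i\cdot\nabla\varphi_i\Big),\\
\mathfrak{b}(v,\varphi)&=\mathfrak{a}(v,\varphi)+\beta\sum_{i=1}^2\int_{\partial O_i}\Pi_iv\,\Pi_i\varphi.
\end{align*}

\begin{lemma}\label{lem:form}
There are positive constants $c$ and $C$, depending only on $\tau$, such that $\abs{\mathfrak{a}(v,\varphi)}\leq C\abs{v}\abs{\varphi}$ and $\abs{\mathfrak{a}(v,\bar v)}\geq c\abs{v}^2$. If $\mathfrak{b}(v,\cdot)=0$ for some $v\neq0$, then $z$ is an eigenvalue of $J$.
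\end{lemma}
\begin{proof}
The upper bound is clear. For the lower one, we write
\[
\mathfrak{a}(v,\bar v)=\frac{1+\tau}2\int_D\abs{\nabla(v_1+v_2)}^2+\frac{1-\tau}2\int_D\abs{\nabla(v_1-v_2)}^2+(1-\tau^2)\sum_{i=1}^2\int_{O_{i'}}\abs{\nabla v_i}^2.
\]
As $\tau$ is not real, the arguments of $1+\tau$ and $1-\tau$ have opposite signs and differ by less than $\pi$. The argument of $1-\tau^2$ is their sum and lies between them. The three coefficients therefore belong to an open half-plane bounded by a line through $0$, which gives the bound.

Suppose that $\mathfrak{b}(v,\cdot)=0$. Testing with $(\psi,-\tau\psi)$, where $\psi\in\mathcal{C}^\infty_c(D_1)$ is extended by zero, gives $(1-\tau^2)\int_{D_1}\nabla v_1\cdot\nabla\psi=0$. So $v_1$ is harmonic in $D_1$, and likewise $v_2$ is harmonic in $D_2$. Testing with $(\psi,0)$, where $\psi$ is smooth and supported near $\overline{O_1}$, then gives $(\dn+\beta)(v_1+\tau v_2)=0$ on $\partial O_1$. After harmonic extension into the objects, this means that $v_1=\tau R_1v_2$. In the same way $v_2=\tau R_2v_1$, so that $Jv=zv$.
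\end{proof}

\subsection{Proof of Theorem \ref{thm:spectrum}}
A dilation of the whole configuration rescales the Robin coefficient and preserves the eigenvalues. We are thus free to choose $\beta$. Let $\sigma=\tau^2$, which lies outside $[0,+\infty)$. If $\sigma<0$, we set $n=2$. Otherwise, we choose $n$ such that $1,\sigma,\dots,\sigma^{n-2}$ are not contained in any closed half-plane bounded by a line through $0$. Below, the constants denoted by $C$ or implied by $O(\cdot)$ depend only on $d$, $\tau$ and $n$. We write $[k]$ for the element of $\{1,2\}$ with the same parity as $k$.

\paragraph{Step 1: the objects.}
Let $\Omega$ be the ball of radius $d(n+2)$ centred at the origin, and let $0<\eta<1/8$. For $k=1,\dots,n+1$, set $p_k=((-1)^kk,0,\dots,0)$ and define the $k$th \emph{wall}
\[
\Sigma_k=\{x\in\R^d\,:\,\abs{x}_\infty=k,\ \abs{x-p_k}_\infty\geq\eta\}.
\]
It is the surface of a cube with a small hole at $p_k$. Join the odd walls by a segment of the positive $x_1$-axis, and the even walls by a segment of the negative $x_1$-axis. Each segment crosses the walls of the other parity through the centres of their holes. We obtain two contractible polyhedra at distance $\eta$ from each other. Thickening them by $\delta=\eta/4$ in the maximum norm and rounding the edges gives two smooth contractible objects, the one with index $[k]$ containing $\Sigma_k$.

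Write $x=(x',x_d)$ and $\omega=(-\frac12,\frac12)^{d-1}$. In the column $\omega\times(0,+\infty)$, the objects consist of the slabs $\abs{x_d-k}<\delta$. Fix a non-zero $\psi_0$ in $\mathcal{C}^\infty_c(\omega)$ with $0\leq\psi_0\leq1/4$, and set
\[
f(x')=\psi_0(x')\sin^2(mx_1),\qquad M=\int_\omega\abs{\nabla f}.
\]
As $m\to\infty$, the ratio $M/m$ has a positive limit. We only consider large $m$, for which $M\geq1$ and $\abs{\nabla f}\leq CM$. Given $t=(t_0,\dots,t_n)$ in $[0,1]^{n+1}$, we replace the lower face of the second slab and the upper faces of the first $n$ slabs by the graphs
\[
\Gamma_0:\ x_d=2-\delta-t_0f(x'),\qquad\Gamma_k:\ x_d=k+\delta+t_kf(x'),\quad k=1,\dots,n.
\]
This defines $O_1$ and $O_2$. For $k=0,\dots,n$, the graph $\Gamma_k$ is part of $\partial O_{[k]}$, and its area satisfies
\begin{equation}\label{eq:area}
t_kM\leq\abs{\Gamma_k}\leq t_kM+1.
\end{equation}
The rest $\Gamma'$ of $\partial O_1\cup\partial O_2$ does not depend on $m$ or $t$.

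\paragraph{Step 2: trace estimates.}
For $v$ in $X$ and $k=1,\dots,n$, let $a_k(v)$ be the mean of $v_{[k+1]}$ over $\omega\times\{k+\frac12\}$. We define $n+1$ linear forms on $\C^n$ by
\[
\ell_0(a)=a_1+\tau a_2,\qquad\ell_k(a)=a_{k+1}+\tau a_k,\quad k=1,\dots,n,
\]
with the convention $a_{n+1}=0$. We claim that
\begin{equation}\label{eq:trace}
\int_{\Gamma_k}\abs{\Pi_{[k]}v-\ell_k(a(v))}^2\leq CM\abs{v}^2\quad(0\leq k\leq n),\qquad\int_{\Gamma'}\big(\abs{v_1}^2+\abs{v_2}^2\big)\leq C_\eta\abs{v}^2,
\end{equation}
where $C_\eta$ may depend on $\eta$, but not on $m$ or $t$.

The box $\omega\times(k,k+\frac12)$ is contained in $D_{[k+1]}$. By the trace and Poincar\'e inequalities in this box, the $L^2$-norm of $v_{[k+1]}-a_k(v)$ on $\omega\times\{k+\frac12\}$ is at most $C\abs{v}$. For $k\geq1$, each point of $\Gamma_k$ is joined by a vertical segment to the level $k+\frac12$ within $D_{[k+1]}$. It is also joined within $D_{[k]}$ to the level $k+\frac32$ if $k<n$, and to $\partial\Omega$ if $k=n$. Each point of $\Gamma_0$ is joined to the level $\frac32$ within $D_2$, and to the level $\frac52$ within $D_1$. Integration along these segments gives the first estimate, because the surface element of $\Gamma_k$ is at most $CM\,\mathrm{d}x'$.

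For the second estimate, start from the domain $D_i$ obtained for $t=0$, and remove the closed boxes of height $1/4$ standing on those faces of $O_i$ that are to be corrugated. What remains is a connected Lipschitz domain, independent of $m$ and $t$, which is always contained in $D_i$ and whose closure contains $\Gamma'$. The trace and Poincar\'e inequalities in this domain give the estimate.

\paragraph{Step 3: reduction to a matrix.}
Let $\kappa>0$ be small. Points have zero capacity in dimension $d\geq2$. Hence there is a Lipschitz function $\zeta:\R^d\to[0,1]$ that vanishes near the points $p_k$, equals $1$ at distance more than $1/4$ from them, and satisfies $\norm{\nabla\zeta}_{L^2}\leq\kappa$. We choose the parameters in the following order. First, $\eta$ is taken so small that $\zeta$ vanishes on the holes. Next, $m$ is taken so large that
\begin{equation}\label{eq:M}
\kappa M\geq1+C_\eta+\abs{\Gamma'}.
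\end{equation}
Finally, we set $\beta=\kappa/M$.

For $k=1,\dots,n$, consider the cavity $\{k-1<\abs{x}_\infty<k+1\}$, which is the full cube $\{\abs{x}_\infty<2\}$ if $k=1$. Let $\chi^k$ have its component of index $[k+1]$ equal to $\zeta$ in this cavity and to $0$ outside, the other component being $0$. Apart from the holes, the boundary of the cavity lies inside $O_{[k+1]}$. Therefore $\chi^k\in X$, and
\[
\abs{\chi^k}\leq\kappa,\qquad a_j(\chi^k)=\delta_{jk},\qquad\Pi_{[j]}\chi^k=\ell_j(a(\chi^k))\ \text{ on }\Gamma_j.
\]
In particular, $X$ is the direct sum of $X_0=\{v\in X:a(v)=0\}$ and of the span of the $\chi^k$. By \eqref{eq:area}--\eqref{eq:M}, for $v$ in $X_0$,
\[
\beta\sum_i\int_{\partial O_i}\abs{\Pi_iv}^2\leq C\kappa\abs{v}^2,\qquad\beta\sum_i\int_{\partial O_i}\abs{\Pi_i\chi^k}^2\leq C\kappa.
\]
We also have $\beta\abs{\Gamma_j}=\kappa t_j+O(\kappa^2)$ and $\beta\abs{\Gamma'}\leq\kappa^2$. With Lemma \ref{lem:form}, this gives, for small $\kappa$ and all $v$ in $X_0$,
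\[
\abs{\mathfrak{b}(v,\bar v)}\geq\frac c2\abs{v}^2,\qquad\abs{\mathfrak{b}(\chi^k,v)}\leq C\kappa\abs{v},\qquad\mathfrak{b}(\chi^j,\chi^k)=\kappa\,G_{jk}(t)+O(\kappa^2),
\]
where $G(t)$ is the matrix of the quadratic form $\sum_{k=0}^nt_k\ell_k(a)^2$.

By the Lax--Milgram lemma, there is a unique $r^k$ in $X_0$ such that $\mathfrak{b}(\chi^k+r^k,\cdot)$ vanishes on $X_0$, and $\abs{r^k}\leq C\kappa$. The matrix $S(t)$ with entries $\mathfrak{b}(\chi^j+r^j,\chi^k)$ thus satisfies
\begin{equation}\label{eq:S}
S(t)=\kappa\,G(t)+O(\kappa^2),
\end{equation}
uniformly in $t$. If $\det S(t)=0$, some non-trivial combination of the $\chi^j+r^j$ lies in the kernel of $\mathfrak{b}$. By Lemma \ref{lem:form}, $z$ is then an eigenvalue of $J$.

We need two more properties of $S$. First, it is continuous in $t$ for fixed $\kappa$. To see this, let $\vartheta_k$, for $k\geq1$, be the hat function supported in $[k,k+\frac12]$ with peak $1$ at $k+\delta$. Let $-\vartheta_0$ be the hat function supported in $[\frac32,2]$ with peak $1$ at $2-\delta$. The bi-Lipschitz map
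\[
(x',x_d)\mapsto\Big(x',\,x_d+f(x')\sum_{k=0}^nt_k\vartheta_k(x_d)\Big)
\]
carries the configuration with parameter $0$ onto that with parameter $t$. It preserves the $a_k$ and the $\chi^k$, and the pulled-back form $\mathfrak{b}$ depends continuously on $t$ in norm.

Second, $\det S(t)$ is real when $\sigma<0$. Indeed, replacing $\tau$ by $\bar\tau$ conjugates $S$. Replacing $\tau$ by $-\tau$ amounts to changing the sign of the second component in $X$, which leaves $\det S$ unchanged. When $\sigma<0$, these two replacements coincide.

\paragraph{Step 4: choice of $t$.}
Consider the $(n+1)\times n$ matrix with rows $\ell_0,\dots,\ell_n$. Up to sign, the minor obtained by deleting $\ell_k$ is $\tau^n$ for $k=0$, $\tau^{n-1}$ for $k=1$, and $(1-\tau^2)\tau^{n-k}$ for $k\geq2$. Writing $s_k=1/t_k$, the Cauchy--Binet formula gives
\[
\frac{\det G(t)}{t_0\cdots t_n}=\Phi(s),\qquad\Phi(s)=\sigma^ns_0+\sigma^{n-1}s_1+(1-\sigma)^2\sum_{k=2}^n\sigma^{n-k}s_k.
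\]
By \eqref{eq:S}, the continuous functions $\Phi_\kappa(s)=\kappa^{-n}s_0\cdots s_n\det S(t)$ converge to $\Phi$ as $\kappa\to0$, uniformly on compact subsets of $(1,+\infty)^{n+1}$.

If $\sigma<0$, then $\Phi$ takes both signs on this set. The real function $\Phi_\kappa$ does too for small $\kappa$, and so it has a zero.

If $\sigma$ is not real, the combinations of $1,\sigma,\dots,\sigma^{n-2}$ with positive coefficients fill $\C$, by the choice of $n$. Hence the real-linear map $\Phi$ is onto $\C$ and has a zero with positive coordinates. By homogeneity, it has one in $(1,+\infty)^{n+1}$. There is thus an affine map $\xi\mapsto s(\xi)$ from a small disc $\{\abs{\xi}\leq r\}$ into $(1,+\infty)^{n+1}$ such that $\Phi(s(\xi))=\xi$. For small $\kappa$, the map $\xi\mapsto\xi-\Phi_\kappa(s(\xi))$ sends this disc into itself. By Brouwer's theorem it has a fixed point, at which $\Phi_\kappa$ vanishes. This ends the proof. \qed

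\subsection{Divergence of the plain and relaxed forms}
We can now answer the question raised in \cite{LLS}.

\begin{corollary}\label{cor:div}
There is a Robin pair with the following property. For every $\nu>0$ and for each of the two relaxed forms, there are boundary data for which the approximations $u^{(k)}$ are unbounded. This includes the plain sequential form, the plain parallel form and the averaged parallel form.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:spectrum}, we may assume that $Jv=zv$ with $v\neq0$ and $\Re z>1$. Since $b$, and hence $v^*$, can be any element of $\mathcal{V}$, it is enough to show that the operator $G_\nu$ of \eqref{eq:Mnu} has an eigenvalue of modulus greater than one. We then take for $v^*$ the real or the imaginary part of an eigenvector.

For the parallel form, $1+\nu(z-1)$ is such an eigenvalue. For the sequential form, we use Young's relation \cite{Young}. Let $\xi=re^{\mathrm{i}\alpha}$ be a root of largest modulus of
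\[
\xi^2-\nu z\xi+\nu-1=0.
\]
Then $r>0$, and substitution shows that $(v_1,\xi v_2)$ is an eigenvector of $G_\nu$ with eigenvalue $\xi^2$. The other root is $(p/r)e^{-\mathrm{i}\alpha}$, where $p=\nu-1$ and $\abs{p}\leq r^2$. If $r\leq1$, then
\[
\nu\Re z=\Big(r+\frac pr\Big)\cos\alpha\leq r+\frac pr=\nu-(1-r)\Big(1-\frac pr\Big)\leq\nu,
\]
a contradiction.
\end{proof}

In particular, assumption (H4) cannot be dropped from Theorem \ref{thm:relaxed}.

\subsection{Optimality of the rate of convergence}
For two objects, the components of the vectors $J^{m}b$ are all the fields that can be produced from $b_1$ and $b_2$ by successive reflections. We call \emph{universal scheme} a sequence of approximations of the form
\[
\tilde u^{(k)}=\sum_{m=0}^{qk}\sum_{i=1}^2\alpha_{k,m,i}\,(J^{m}b)_i,
\]
where the integer $q$ and the real coefficients $\alpha_{k,m,i}$ depend neither on the geometry nor on the data. The plain, relaxed and logarithmic forms, with parameters fixed in advance, are universal schemes with $q=2$. The last result shows that the sequence $(\varepsilon_k)$ in Theorem \ref{thm:main} cannot be replaced by a positive constant, even one depending on the configuration.

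\begin{theorem}\label{thm:nolinear}
For every universal scheme, there are a Robin pair and boundary data such that
\[
\limsup_{k\to+\infty}\norm{\tilde u^{(k)}-u^*}^{1/k}\geq1.
\]
\end{theorem}
\begin{proof}
Let $\mu<0$. Theorem \ref{thm:spectrum}, with $z^2=\mu$, provides a Robin pair and a real $y\neq0$ in $V_1$ such that $R_1R_2y=\mu y$. Take $b=(y,0)$. Then $v_1^*=y/(1-\mu)$, $(J^{2j}b)_1=\mu^jy$ and $(J^{2j+1}b)_1=0$. The component of $u^*-\tilde u^{(k)}$ in $V_1$ is therefore $p_k(\mu)y/(1-\mu)$, where
\[
p_k(\mu)=1-(1-\mu)\sum_{0\leq2j\leq qk}\alpha_{k,2j,1}\,\mu^j.
\]
The polynomial $p_k$ depends only on the scheme, has degree $O(k)$, and satisfies $p_k(1)=1$. By (H1), it suffices to find $\mu<0$ such that $\limsup_k\abs{p_k(\mu)}^{1/k}\geq1$.

Suppose that there is none. The sequence $(p_k)$ is then bounded at each negative point, and hence uniformly on some interval, by Baire's theorem. Chebyshev's bound on the growth of a polynomial outside an interval gives
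\[
\forall s\in\R,\ \forall k\geq1,\quad\frac1k\log\abs{p_k(-s^2)}\leq C+C\log(1+s^2).
\]
On the other hand, the Poisson--Jensen inequality for the polynomial $z\mapsto p_k(z^2)$ in the right half-plane reads
\[
0=\log\abs{p_k(1)}\leq\frac1\pi\int_\R\log\abs{p_k(-s^2)}\,\frac{\mathrm{d}s}{1+s^2}.
\]
We divide by $k$ and apply Fatou's lemma, using the integrable majorant above, to obtain
\[
\int_\R\limsup_{k\to+\infty}\frac{\log\abs{p_k(-s^2)}}{k}\,\frac{\mathrm{d}s}{1+s^2}\geq0.
\]
This is impossible, since the integrand is negative for every $s\neq0$.
\end{proof}

\begin{remark}
Theorem \ref{thm:nolinear} does not concern parameters adapted to the configuration, for which Proposition \ref{prop:log} gives linear convergence. Nor does it concern Krylov acceleration as in \cite{CGHS}, whose coefficients depend on the data. The admissible values of $\nu$ in Proposition \ref{prop:log} can be very small, and we make no claim about the practical efficiency of the logarithmic forms.
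\end{remark}

\end{document}
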